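# The multisegment branching rule from 2×2 minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vazirani's theorem that the crystal operators on simple modules of the generic affine Hecke algebra of type A are computed by the signature rule on multisegments. Replace each cancelled pair of segments by a 2×2 minor. The resulting basis of the character ring obeys the signature rule by Leibniz's formula. It is unitriangular to the basis of simple characters, and this forces the simple modules to obey the same rule.

## 1. Introduction

### The theorem

Let $R$ be an algebraically closed field of any characteristic, and let $q\in R^\times$ not be a root of unity. The affine Hecke algebra $H_n$ is generated by $T_1,\dots,T_{n-1}$ and commuting invertible elements $X_1,\dots,X_n$. Its relations are the braid relations and
$$(T_i+1)(T_i-q)=0,\qquad T_iX_iT_i=qX_{i+1},\qquad T_iX_k=X_kT_i\quad(k\ne i,i+1).$$
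All modules are finite dimensional, and the eigenvalues of the $X_k$ lie in $q^{\mathbb Z}$. We write $A\times B$ for the module induced from $A\boxtimes B$.

Let $e_jM$ be the generalized $q^j$-eigenspace of $X_n$ on $M$, regarded as an $H_{n-1}$-module. Put
$$\tilde e_jM=\operatorname{soc}e_jM,\qquad \varepsilon_j(M)=\max\{k:e_j^kM\neq0\}.$$
Define $\hat e_j$ and $\hat\varepsilon_j$ in the same way, using $X_1$.

For integers $a\le b$, the *segment* $[a,b]$ is the one-dimensional $H_{b-a+1}$-module with $T_k=q$ and $X_k=q^{a+k-1}$. It has *start* $a$, *end* $b$ and *length* $|[a,b]|=b-a+1$. We write $[a]=[a,a]$ and discard empty segments $[a,a-1]$.

A *multisegment* $\mathfrak m$ is a finite multiset of segments. List it as $\Delta_1,\dots,\Delta_s$ in *right order*: by decreasing start, and for equal starts by increasing end. Put
$$I(\mathfrak m)=\Delta_1\times\dots\times\Delta_s,\qquad L(\mathfrak m)=\operatorname{cosoc}I(\mathfrak m),\qquad L(\mathbf 0)=0,$$
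where $\mathbf 0$ is an extra symbol.

**The operator $E_j$.** In right order, mark the segments ending in $j$ by $-$, and those ending in $j-1$ by $+$. This word of signs is the *signature*. Repeatedly cancel adjacent signs $-+$, as one matches brackets. Two segments whose signs cancel form a *pair*, and the remaining signs are *free*. If there is no free $-$, put $E_j\mathfrak m=\mathbf 0$. Otherwise $E_j$ replaces the segment $[a,j]$ carrying the leftmost free $-$ by $[a,j-1]$.

**The operator $\hat E_j$.** List the segments by decreasing end, and for equal ends by increasing start. Mark those starting at $j$ by $-$, and those starting at $j+1$ by $+$. Cancel $+-$ repeatedly. Replace the segment $[j,b]$ carrying the rightmost free $-$ by $[j+1,b]$. If there is none, put $\hat E_j\mathfrak m=\mathbf 0$.

**Theorem** (Vazirani [V, Theorems 3.1 and 3.2]). *For every multisegment $\mathfrak m$ and every $j\in\mathbb Z$,*
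$$\operatorname{soc}e_jL(\mathfrak m)\cong L(E_j\mathfrak m),\qquad \operatorname{soc}\hat e_jL(\mathfrak m)\cong L(\hat E_j\mathfrak m).$$

### Earlier proofs

Vazirani starts from Zelevinsky's classification [Z] and the multiplicity-one theorem of Grojnowski and Vazirani [GV]. She uses the structure of a product of two segments and the duality between induction and coinduction to prove a "sliding lemma" for three segments. This lets her move pairs through an induced module while keeping track of its cosocle.

For $p$-adic general linear groups the rule was proved by Jantzen [J] and Mínguez [M]. Lapid and Mínguez extended it in [LM, §5], the most economical earlier treatment I know. These proofs also work with induced modules, and rearrange them using the irreducibility of products of unlinked segments.

There are less elementary routes. As remarked in [V], one can combine Grojnowski's identification of the branching graph with $B(\infty)$ [G] with the multisegment model of that crystal (see [LTV]). Ariki, Jacon and Lecouvey [AJL] prove the analogue at roots of unity, both by geometry and by Fock space theory. Losev [Lo] proves signature rules for highest weight categorifications by Ext-vanishing.

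### What is new

The new contribution is the proof in §3. For each $j$ separately, we write down an explicit basis of the character ring for which the rule is immediate, and compare it with the simple characters by linear algebra. We need no exact sequence for linked segments, no sliding lemma, no duality and no crystal basis theory. The proof of the theorem never interchanges two factors of an induced module.

The comparison principle, Lemma 3, is a one-operator version of a result on perfect bases by Dudas, Varagnolo and Vasserot [DVV, Proposition 1.14]; see also Berenstein and Kazhdan [BK]. Products of minors along a bracket matching are classical in the invariant theory of $SL_2$; compare [FK].

The argument uses two classical facts, stated in §2, neither of which involves signatures. To show that no work is hidden in them, we prove both in §4. Beyond elementary module theory, we assume only the basis theorem for $H_n$, Serre's presentation of the strictly upper triangular Lie algebra, and the Poincaré–Birkhoff–Witt (PBW) theorem. Section 5, which is not needed for the theorem, deduces Vazirani's results on multipartitions.

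## 2. Characters and two classical facts

For a word $w=w_1\dots w_n$ in the alphabet $\mathbb Z$, let $M_w$ be the joint generalized eigenspace on which each $X_p$ has eigenvalue $q^{w_p}$. We call $w$ a *weight* of $M$ if $M_w\ne0$. Put
$$\operatorname{ch}M=\sum_w(\dim M_w)\,w.$$
This lies in the $\mathbb Q$-span of all words, which is a commutative algebra under the shuffle product. We have the usual shuffle formula
$$\operatorname{ch}(A\times B)=\operatorname{ch}A\cdot\operatorname{ch}B.$$
It follows from the basis theorem, because $X_pT_\pi=T_\pi X_{\pi^{-1}(p)}$ modulo terms involving shorter permutations.

Let $\partial_j$ delete the last letter of a word if that letter is $j$, and kill all other words. Then $\operatorname{ch}e_jM=\partial_j\operatorname{ch}M$. The last letter of a shuffle is the last letter of one of its two factors, so **$\partial_j$ is a derivation**.

Let $x_{a,b}=\operatorname{ch}[a,b]$, which is the word $a,a+1,\dots,b$. Let $x_{a,a-1}$ be the empty word, the unit of the algebra. Put
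$$x^{\mathfrak m}=\prod_{[a,b]\in\mathfrak m}x_{a,b}=\operatorname{ch}I(\mathfrak m).$$
The *content* of a word or multisegment is its multiset of letters. Define a partial order by
$$\mathfrak n\prec\mathfrak m\iff \mathfrak n,\mathfrak m\text{ have the same content and }\sum_{\Delta\in\mathfrak n}|\Delta|^2>\sum_{\Delta\in\mathfrak m}|\Delta|^2 .$$

**Fact A** ([GV]). *Let $L$ be simple and $k=\varepsilon_j(L)$. If $k>0$, then $\tilde e_jL$ is simple, has $\varepsilon_j=k-1$, and determines $L$. Moreover $\partial_j^k\operatorname{ch}L=k!\operatorname{ch}\tilde e_j^kL$.*

**Fact B** ([Z]). *The $L(\mathfrak m)$ are the simple modules, each listed once. The $x^{\mathfrak m}$ are linearly independent, and*
$$\operatorname{ch}L(\mathfrak m)\in x^{\mathfrak m}+\operatorname{span}\{x^{\mathfrak n}:\mathfrak n\prec\mathfrak m\}.$$

## 3. Proof of the theorem

Fix $j$, and write $\partial=\partial_j$ and $E=E_j$.

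**Lemma 1.** *If $E\mathfrak m\ne\mathbf 0$, then $E\mathfrak m$ has the same pairs as $\mathfrak m$, and it determines $\mathfrak m$.*

*Proof.* Let the free signs be $+^p-^k$, and let $[a,j]$ carry the leftmost free $-$. The sign just before it is not a $-$, since that sign would also be free. So this is the first copy of $[a,j]$, and shortening it in place preserves right order.

If $a<j$, its sign becomes $+$. If $a=j$, its sign is the first of the signature and disappears. The old cancellations remain possible, and they leave $+^{p+1}-^{k-1}$ or $-^{k-1}$ respectively. We recover $\mathfrak m$ by lengthening the segment with the rightmost free $+$, or by adding $[j]$ if there is no free $+$. ∎

A pair consists of segments $[c,j]$ and $[a,j-1]$, where $a<c$ by the definition of right order. Attach to it the minor
$$D_{c,a}=x_{c,j}\,x_{a,j-1}-x_{c,j-1}\,x_{a,j},$$
and define
$$P_{\mathfrak m}=\prod_{\text{pairs of }\mathfrak m}D_{c,a}\ \cdot\prod_{\text{unpaired }[a,b]\in\mathfrak m}x_{a,b}.$$

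**Lemma 2.** *We have $P_{\mathfrak m}\in x^{\mathfrak m}+\operatorname{span}\{x^{\mathfrak n}:\mathfrak n\prec\mathfrak m\}$. If $\mathfrak m$ has $k$ free minus signs, then*
$$\partial^kP_{\mathfrak m}=k!\,P_{E^k\mathfrak m},\qquad\partial^{k+1}P_{\mathfrak m}=0.$$

*Proof.* Passing from the first term of $D_{c,a}$ to the second preserves content and raises the sum of squared lengths by $2(c-a)>0$. This gives the first claim.

We have $\partial x_{a,j}=x_{a,j-1}$ for $a\le j$, and $\partial x_{a,b}=0$ for $b\ne j$. Hence $\partial D_{c,a}=0$. So $\partial$ kills every factor of $P_{\mathfrak m}$ except the $k$ factors $x_{a,j}$ carrying a free minus, and $\partial^2$ kills each of those. By Leibniz's formula, $\partial^k$ replaces each of them by $x_{a,j-1}$ and multiplies by $k!$. The result is killed by $\partial$, and equals $k!\,P_{E^k\mathfrak m}$ by Lemma 1. ∎

Let $(b_s)_{s\in S}$ be a linearly independent family in a $\mathbb Q$-vector space with an operator $\partial$. Say that a map $F:S\to S\sqcup\{\mathbf 0\}$ *governs* the family if:

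* $F$ is injective on $\{s:Fs\neq\mathbf 0\}$;
* for each $s$, the number $k=k(s)=\max\{i:F^is\ne\mathbf 0\}$ is finite, and
$$\partial^kb_s=k!\,b_{F^ks},\qquad\partial^{k+1}b_s=0.$$

**Lemma 3.** *Let $S$ be a poset in which each element has finitely many elements below it. Suppose that $F$ governs $(b_s)$, that $F'$ governs $(b'_s)$, and that $b'_s\in b_s+\operatorname{span}\{b_t:t<s\}$ for all $s$. Then $F=F'$.*

*Proof.* The inverse of a unitriangular matrix is unitriangular, so the hypotheses are symmetric in the two families. Let $k$ and $k'$ be the functions attached to $F$ and $F'$.

Write $b'_s=\sum_t c_tb_t$, so that $c_s=1$. Let $d=\max\{k(t):c_t\ne0\}$. Then $\partial^{d+1}b'_s=0$, and
$$\partial^db'_s=d!\sum_{k(t)=d}c_t\,b_{F^dt}.\tag{1}$$
The elements $F^dt$ are distinct, so nothing cancels in (1). Hence $k'(s)=d\ge k(s)$. By symmetry, $k'(s)=k(s)=d$.

Now (1) shows that $b_{F^ds}$ occurs in $b'_{F'^ds}$, so $F^ds\le F'^ds$. By symmetry, $F^ds=F'^ds$.

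If $d=0$, then $Fs=F's=\mathbf 0$. If $d>0$, apply the equalities just proved to $t=F's$ as well as to $s$. This gives
$$F^{d-1}t=F'^{\,d-1}t=F'^{\,d}s=F^{d-1}(Fs).$$
So $t=Fs$ by injectivity. ∎

**Proof of the theorem.** Define $E'$ by $\tilde e_jL(\mathfrak m)\cong L(E'\mathfrak m)$. By Facts A and B, $E'$ is well defined and governs $(\operatorname{ch}L(\mathfrak m))$. By Lemmas 1 and 2, $E$ governs $(P_{\mathfrak m})$. Both families are unitriangular to $(x^{\mathfrak m})$, hence to each other. Lemma 3 gives $E'=E$, which is the first formula.

For the second formula, twist by the involution $\sigma$ of $H_n$ given by $T_i\mapsto T_{n-i}$ and $X_i\mapsto X_{n+1-i}^{-1}$. On characters, $\sigma$ reverses words and negates their letters. So it sends $x^{\mathfrak m}$ to $x^{\mathfrak m^\dagger}$, where $[a,b]^\dagger=[-b,-a]$. Since $\dagger$ preserves $\prec$, Fact B gives $L(\mathfrak m)^\sigma\cong L(\mathfrak m^\dagger)$. Directly from the definitions,
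$$\hat e_j(M^\sigma)=(e_{-j}M)^\sigma,\qquad \hat E_j(\mathfrak m^\dagger)=(E_{-j}\mathfrak m)^\dagger.$$
So the second formula follows from the first. ∎

The element $P_{\mathfrak m}$ depends on $j$ and need not be a simple character. For $\mathfrak m=\{[1],[0]\}$ and $j=0$, it is the sum of the words $10$ and $01$, whereas $\operatorname{ch}L(\mathfrak m)$ is the word $10$. Lemma 3 makes such lower terms irrelevant, so we never have to determine them.

## 4. Proofs of the two facts

The ideas in this section are known. Lemma 4 is due to Kato [Ka]. Its proof and that of Fact A follow [GV] and [Kl, Chapters 4–5]. For Fact B we combine the Serre relations, as in [G], with a leading-word argument in the spirit of [Le, KR].

We use two observations. First, $T_i$ commutes with the symmetric polynomials in $X_i,X_{i+1}$ and with the other $X_p$. Hence $T_iM_w\subseteq M_w+M_{s_iw}$, where $s_i$ interchanges the letters in positions $i$ and $i+1$. The second is:

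**(∗)** *Suppose that $V$ is a sum of weight spaces of $M$, generates $M$, and is a simple module for some subalgebra. Then $M$ has a unique maximal submodule, and it meets $V$ in $0$.*

Indeed, every proper submodule meets $V$ in $0$, so it lies in the sum of the other weight spaces. The same then holds for the sum of all proper submodules.

### Proof of Fact A

Put $z=q^j$. Let $K_k=[j]\times\dots\times[j]$, with $k$ factors and canonical generator $v$. It has dimension $k!$.

**Lemma 4.** *The common eigenvectors of $X_1,\dots,X_k$ in $K_k$ are the multiples of $v$. The module $K_k$ is simple, and is the only simple module with the weight $j^k=j\dots j$. The operator $X_k-z$ on it is nilpotent of order exactly $k$.*

*Proof.* Let $A$ be the algebra generated by $T_1,\dots,T_{k-2}$; it commutes with $X_k$. The module $K_k$ is free over $A$ on the vectors $u_i=T_{k-1}\cdots T_iv$ for $1\le i\le k$, where $u_k=v$. The relation $X_{p+1}T_p=T_pX_p+(q-1)X_{p+1}$ gives
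$$(X_k-z)u_i=(q-1)z\sum_{p=i}^{k-1}(T_{p-1}\cdots T_i)\,u_{p+1}.$$
The coefficient of $u_{i+1}$ is the nonzero scalar $(q-1)z$. So $X_k-z$ has nilpotency order $k$ and kernel $Av\cong K_{k-1}$. The first claim follows by induction.

Every nonzero submodule therefore contains $v$, so $K_k$ is simple. By Frobenius reciprocity it maps onto every simple module with the weight $j^k$. ∎

Let $M^{(k)}$ be the sum of the $M_w$ over words $w$ ending in $j^k$. It is a module for $H_{n-k}\otimes H_k$, and $M\mapsto M^{(k)}$ is exact.

Let $L$ be simple with $\varepsilon_j(L)=k$. By Lemma 4, a simple submodule of $L^{(k)}$ has the form $\bar L\boxtimes K_k$. Maximality of $k$ gives $e_j\bar L=0$. Frobenius reciprocity gives a surjection $\bar L\times K_k\to L$, and the shuffle formula gives $(\bar L\times K_k)^{(k)}=\bar L\boxtimes K_k$. Using (∗), we obtain
$$L\cong\operatorname{cosoc}(\bar L\times K_k),\qquad L^{(k)}=\bar L\boxtimes K_k,\qquad\partial_j^k\operatorname{ch}L=k!\operatorname{ch}\bar L.\tag{2}$$
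In particular $L$ and the pair $(k,\bar L)$ determine each other.

Suppose $k>0$, and let $N\subseteq e_jL$ be a simple submodule. By Schur's lemma, $X_1+\dots+X_n$ is scalar on $L$ and $X_1+\dots+X_{n-1}$ is scalar on $N$. So $X_n$ acts on $N$ by the scalar $z$. Thus $N\times[j]$ maps onto $L$, which forces $\varepsilon_j(N)=k-1$.

Now $N^{(k-1)}\subseteq\bar L\boxtimes K_k$, so $\bar N\cong\bar L$. The common eigenspace of $X_{n-k+1},\dots,X_n$ in $N^{(k-1)}$ is a nonzero $H_{n-k}$-module. By Lemma 4 it lies in the simple module $\bar L\otimes v$, so it equals $\bar L\otimes v$.

Every simple submodule of $e_jL$ thus contains $\bar L\otimes v$, so there is only one. Hence $\tilde e_jL$ is the simple module attached to $(k-1,\bar L)$. Together with (2), this proves Fact A. ∎

It follows that **the simple characters are linearly independent**. Given a nontrivial relation in degree $n>0$, choose $j$ such that the largest value $k$ of $\varepsilon_j$ among its terms is positive. By (2), applying $\partial_j^k$ gives a nontrivial relation in smaller degree. There is none in degree $0$.

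### Proof of Fact B

**Step 1: a dimension bound.** For a module $M$, put $\langle w\rangle=\dim M_w$. We claim that, for all words $u,u'$,
$$\begin{aligned}
\langle u\,ab\,u'\rangle&=\langle u\,ba\,u'\rangle&&\text{if }|a-b|>1,\\
\langle u\,aab\,u'\rangle+\langle u\,baa\,u'\rangle&=2\langle u\,aba\,u'\rangle&&\text{if }|a-b|=1.
\end{aligned}$$
The space $\bigoplus_yM_{uyu'}$ is a module for $H_2$ or $H_3$. So we may assume that $u,u'$ are empty, and that $M$ is simple and has one of the weights in question. Then $M$ is a quotient of the corresponding product of one-letter segments.

In a one-dimensional module all $T_i$ act by the same scalar, $q$ or $-1$. Its weight is therefore $c,c+1,c+2,\dots$ or $c,c-1,c-2,\dots$.

If $|a-b|>1$, it follows that $[a]\times[b]$ and $[b]\times[a]$ are simple. So $\operatorname{ch}M=ab+ba$.

If $|a-b|=1$, multiply the one-dimensional modules of weights $ab$ and $ba$ by $[a]$. This gives three-dimensional modules with characters $2\,aab+aba$ and $2\,baa+aba$. They have no one-dimensional composition factor, so they are simple. Their characters add up to $\operatorname{ch}([a]\times[a]\times[b])$, so $M$ is one of them. Both satisfy the claim.

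Thus every character is a linear form on the free algebra modulo the Serre relations. For letters in a finite interval, this quotient is the enveloping algebra of the strictly upper triangular matrices [S, Chapter VI]. The positive roots correspond to segments. By PBW, the components of a given content of all characters therefore span a space of dimension at most the number of multisegments of that content.

**Step 2: heights.** Define
$$h(w)=\sum_p\min(w_1,\dots,w_p),\qquad h(\mathfrak m)=\sum_{[a,b]\in\mathfrak m}a\,(b-a+1).$$
The sum of the letters of $\mathfrak m$ is $h(\mathfrak m)+\sum_\Delta\binom{|\Delta|}2$. So, for fixed content, $\mathfrak n\prec\mathfrak m$ is equivalent to $h(\mathfrak n)<h(\mathfrak m)$.

A *block* of $\mathfrak m$ consists of all its segments with a given start. A block is determined by its content.

Consider a shuffle of the segments of $\mathfrak m$, producing a word $w$. Let $a_p$ be the start of the segment that supplies the $p$-th letter. Then
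$$\min(w_1,\dots,w_p)=\min(a_1,\dots,a_p)\le a_p.$$
Summing over $p$ gives $h(w)\le h(\mathfrak m)$. Equality holds exactly when $a_1\ge a_2\ge\cdots$, that is, when the blocks follow one another in right order without interleaving. In that case $w$ determines the $a_p$, hence the contents of the blocks, hence $\mathfrak m$.

So in a nontrivial combination $f=\sum c_{\mathfrak m}x^{\mathfrak m}$ the words of greatest height cannot cancel:
$$\max\{h(w):w\text{ occurs in }f\}=\max\{h(\mathfrak m):c_{\mathfrak m}\ne0\}.\tag{3}$$
In particular the $x^{\mathfrak m}$ are linearly independent. By Step 1, every character is a linear combination of them.

**Step 3: one block.** Let $\mathfrak b$ be a single block with start $a$ and $n$ letters. Let $N$ be a simple submodule of $I(\mathfrak b)$. All weights of $N$ have height $an$, and every other multisegment of the same content has greater height. By (3), $\operatorname{ch}N=c\,x^{\mathfrak b}$ with $0<c\le1$.

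The increasing word $w=a^{k_0}(a+1)^{k_1}\cdots$ of this content has coefficient $\prod k_i!$ in $x^{\mathfrak b}$. The space $N_w$ is a nonzero module for $H_{k_0}\otimes H_{k_1}\otimes\cdots$, so Lemma 4 gives $\dim N_w\ge\prod k_i!$. Hence $c=1$, and $I(\mathfrak b)$ is simple.

**Step 4: the general case.** Write $I(\mathfrak m)=B_1\times\dots\times B_t$, where the $B_i$ are the simple modules attached to the blocks. By Step 2, the weight spaces of height $h(\mathfrak m)$ add up to exactly $B_1\boxtimes\dots\boxtimes B_t$. By (∗), $I(\mathfrak m)$ has a unique maximal submodule $J$, and all weights of $J$ have height less than $h(\mathfrak m)$.

So $L(\mathfrak m)$ is simple, and (3) shows that $\operatorname{ch}L(\mathfrak m)=x^{\mathfrak m}-\operatorname{ch}J$ has the required form. These characters therefore form a basis of the span of all characters. Since the simple characters are linearly independent, the $L(\mathfrak m)$ list each simple module once. ∎

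## 5. Consequences for multipartitions

We now recover [V, Corollary 3.3 and Theorems 3.4 and 3.5]. Fix $i_1\ge\dots\ge i_r$, the ordering used in [V, Theorem 3.4]. Put $m_a=\#\{t:i_t=a\}$, and let $H_n^\lambda$ be the quotient of $H_n$ by the ideal generated by $\prod_t(X_1-q^{i_t})$.

Encode an $r$-tuple of partitions $\mu$ by the array
$$b_{t,a}=a-1+\mu^{(t)}_{i_t-a+1}\qquad(a\le i_t).$$
The rows of $\mu^{(t)}$, with their boxes labelled by residues, are the possibly empty segments $[a,b_{t,a}]$. Always $b_{t,a}<b_{t,a+1}$. We call $\mu$ *Kleshchev* if $b_{t,a}\le b_{t+1,a}$ whenever both are defined. This is the condition $\mu^{(t)}_{i_t-i_{t+1}+x}\le\mu^{(t+1)}_x$ of [V].

Let $\mathfrak m(\mu)$ be the multisegment of all nonempty rows, with $\mathfrak m(\mathbf 0)=\mathbf 0$. Let $N_t$ be the simple module attached to the rows of $\mu^{(t)}$.

To define $E_j\mu$, read the components in the order $t=1,\dots,r$. Write $-$ for a removable $j$-box and $+$ for an addable one, and cancel $-+$. Remove the box of the leftmost free $-$, or put $E_j\mu=\mathbf 0$ if there is none.

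**Corollary.**

1. *$L(\mathfrak m)$ is an $H_n^\lambda$-module if and only if $\hat E_a^{m_a+1}\mathfrak m=\mathbf 0$ for all $a$. This holds if and only if $\mathfrak m=\mathfrak m(\mu)$ for a Kleshchev $\mu$, which is then unique.*
2. *If $\mu$ is Kleshchev, then $E_j\mu$ is Kleshchev or $\mathbf 0$, and $\mathfrak m(E_j\mu)=E_j\mathfrak m(\mu)$.*
3. *If $\mu$ is Kleshchev, then $\operatorname{cosoc}(N_1\times\dots\times N_r)\cong L(\mathfrak m(\mu))$.*

*Proof of 1.* In (2), suppose $k>0$. A dimension count shows that $\bar L\boxtimes K_k$ generates $e_j(\bar L\times K_k)$ over $H_{n-1}$. So, by Lemma 4, $X_n-q^j$ has nilpotency order exactly $k$ on $e_jL$. Twisting by $\sigma$, we see that $L$ is an $H^\lambda_n$-module exactly when $\hat\varepsilon_a(L)\le m_a$ for all $a$; this criterion is due to [G]. The theorem now gives the first equivalence.

Let $c_{a,1}\ge c_{a,2}\ge\cdots$ list the ends of the segments starting at $a$, followed by infinitely many terms $a-1$. In the rule for $\hat E_a$, at most $m_a$ minus signs are free exactly when, for each $p\ge1$, the $(p+m_a)$-th minus (if it exists) has at least $p$ plus signs before it. So the condition is
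$$c_{a,p+m_a}<c_{a+1,p}\qquad(a\in\mathbb Z,\ p\ge1).$$
By descending induction on $a$, it implies that at most $r_a=\#\{t:i_t\ge a\}$ segments start at $a$. Given that bound, the only possible Kleshchev array is $b_{t,a}=c_{a,r_a+1-t}$. The displayed condition then says exactly that $b_{t,a}<b_{t,a+1}$.

*Proof of 2.* Mark the entries $j$ of the array by $-$ and the entries $j-1$ by $+$. A component has a removable $j$-box exactly when it has a lone $-$, and an addable $j$-box exactly when it has a lone $+$. Read the signs in two ways:

* by increasing $t$, and within each $t$ by decreasing $a$;
* by decreasing $a$, and within each $a$ by increasing $t$.

Two signs change order only if they lie at $(t,a)$ and $(t',a')$ with $t<t'$ and $a<a'$. The array inequalities then force $b_{t,a}=b_{t',a}=j-1$ and $b_{t,a'}=b_{t',a'}=j$, so neither sign is lone. Hence in both readings the lone signs appear in the same order. Each stretch without lone signs consists of couples from single components, each $-$ preceding its $+$, so it cancels completely. Both readings therefore have the free signs used to define $E_j\mu$.

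The second reading is the signature of $\mathfrak m(\mu)$, preceded by a word $-^p+^{p'}$ coming from empty rows. Here $p\le p'$, because $b_{t,j+1}=j$ implies $b_{t,j}=j-1$. This prefix does not affect the free minus signs, so the two rules agree.

Lowering the selected entry $b_{t,a}=j$ could violate the Kleshchev condition only if $b_{t-1,a}=j$. But that entry would carry an earlier free $-$.

*Proof of 3.* We first show that if $N$ is the module of a single partition $\nu$ with no addable $j$-box, then $[j]\times N\cong N\times[j]$.

Let $l=\hat\varepsilon_j(N)$. By Leibniz's formula and the mirror image of Fact A, the character of $\hat e_j^{\,l+1}([j]\times N)$ is $(l+1)!$ times a simple character. So exactly one composition factor, counted with multiplicity, has $\hat\varepsilon_j=l+1$. Any other factor has $\hat\varepsilon_a\le\hat\varepsilon_a(N)$ for all $a$. By part 1 with $r=1$, it comes from a partition whose content is that of $\nu$ with one more $j$. Comparing diagonals, this partition is $\nu$ with a $j$-box added, which is impossible. Thus $[j]\times N$ is simple. It has the same character as $N\times[j]$, so the two are isomorphic.

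Now induct on $|\mu|$, the empty case being trivial. Let $j$ be the smallest end in $\mathfrak m(\mu)$, and suppose it occurs $k$ times. The signature is $-^k$. So shortening these $k$ rows gives the Kleshchev multipartition $\mu'=E_j^k\mu$. Let $N'_t$ be the modules of its components, and put $\Pi=N_1\times\dots\times N_r$ and $\Pi'=N'_1\times\dots\times N'_r$.

Suppose that component $t$ has a nonempty row $[a,j]$. By the theorem and (2), $N'_t\times[j]$ maps onto $N_t$. No component $s>t$ has an addable $j$-box: minimality of $j$ would force $b_{s,j}=j-1$, whereas $b_{s,j}\ge b_{t,j}\ge b_{t,a}=j$. Taking these $t$ in increasing order and moving each factor $[j]$ to the right, we get a surjection $\Pi'\times K_k\to\Pi$.

Since $e_j\Pi'=0$, every simple quotient $Q$ of $\Pi'\times K_k$ has $\varepsilon_j(Q)=k$. By Frobenius reciprocity and (2),
$$\operatorname{Hom}(\Pi'\times K_k,Q)\cong\operatorname{Hom}(\Pi',\bar Q).$$
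By induction this space is one-dimensional and $\bar Q\cong L(\mathfrak m(\mu'))$. The theorem gives $Q\cong L(\mathfrak m(\mu))$. So $L(\mathfrak m(\mu))$ is the cosocle of $\Pi'\times K_k$, and hence of its nonzero quotient $\Pi$. ∎
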